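# Sharp bounds for α-invariants and volumes of log Fano varieties beyond the toric case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambro proved a sharp lower bound for the α-invariant of a toric log Fano pair with minimal log discrepancy at least $1/q$, and expected it to hold without the toric hypothesis. We prove this for all $q$ in dimension two, and for all sufficiently large $q$ in every dimension. For large $q$ we also prove the sharp upper bound for the anticanonical volume.

## 1. Introduction

We work over $\mathbb C$, with $\mathbb Q$-divisors. We write $A_B$ for the log discrepancy function of a pair $(X,B)$. The pair is *$\epsilon$-lc* if $A_B(E)\ge\epsilon$ for every prime divisor $E$ on or over $X$. It is *weak log Fano* if $X$ is projective and $-(K_X+B)$ is nef and big. In that case put
$$\alpha(X,B)=\inf\{\operatorname{lct}(X,B;D):0\le D\sim_{\mathbb Q}-(K_X+B)\}.$$
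For real $q\ge1$ set $u_1=q$, $u_{i+1}=u_i(1+u_i)$, and
$$T_d(q)=\frac{u_{d+1}}q=\prod_{i=1}^d(1+u_i),\qquad V_d(q)=\frac{2u_d^2}{q^{d+1}}.$$
As $q\to\infty$ we have $T_d\sim q^{2^d-1}$ and $V_d\sim2q^{2^d-d-1}$. Moreover
$$T_d(q)=(q+1)\,T_{d-1}(q^2+q),\qquad V_d(q)=\frac{(q+1)^d}{q}\,V_{d-1}(q^2+q).\tag{1}$$

### Previous results

Consider $\frac1q$-lc log Fano pairs of dimension $d$.

* Ambro [A] proved $\alpha\ge1/T_d(q)$ for **toric** pairs and integer $q$. He expected the same bound in general, and remarked that this was unclear already for surfaces.
* Birkar [B21] proved that $\alpha$ has a positive lower bound depending only on $d$ and $q$.
* Jiang and Zou treated canonical boundaries on smooth weak del Pezzo surfaces [JZ1], and obtained the order $q^{-3}$ for surfaces [JZ2].
* The best general result I know is that of Bie, Du and Yu [BDY]: $\alpha\ge c_d\,q^{-(2^d-1)}$ and $\operatorname{vol}(-K_X)\le C_d\,q^{2^d-d-1}$. The exponents are optimal, but the constants are unspecified.
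* Sharp volume bounds were known for surfaces [J] and for canonical weak Fano threefolds [JZZ]. For **toric** Fano varieties with $d\ge3$ and integer $q$, Zou [Z] proved the sharp bound $V_d(q)$; the case $q=1$ is in [BKN].

### New results

**Theorem 1.** *For every $d$ there is a number $q_d$ with the following property. Let $q\ge1$ be real, and let $(X,B)$ be any $\frac1q$-lc weak log Fano pair of dimension $d$.*

*(a) If $d\le2$ or $q\ge q_d$, then $\alpha(X,B)\ge q/u_{d+1}$.*

*(b) If $q\ge q_d$, then $(-K_X-B)^d\le\operatorname{vol}(-K_X)\le 2u_d^2/q^{d+1}$.*

*Both values are attained for every integer $q$.*

For surfaces this gives $\alpha\ge 1/\big((q+1)(q^2+q+1)\big)$ for all $q$. In each higher dimension it proves Ambro's expected bound for all but finitely many integers $q$. It also determines the asymptotic constants in [BDY]: as $\epsilon\to0$, the optimal bounds for $\epsilon$-lc pairs are asymptotic to $\epsilon^{2^d-1}$ and $2\epsilon^{-(2^d-d-1)}$.

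The number $q_d$ is not explicit, and (a) is not proved here for $d\ge3$ and $q<q_d$. Some restriction on $q$ is necessary in (b), since $V_2(1)=8<K_{\mathbb P^2}^2$.

We prove a more general statement. Call $(X,B)$ a **$q$-pair** if $X$ is normal and projective, $B\ge0$, $K_X+B\sim_{\mathbb Q}0$, and $(X,B)$ is $\frac1q$-lc. Given also $\Delta\ge0$ with $K_X+\Delta\sim_{\mathbb Q}0$, write
$$\Gamma_t=(1-t)B+t\Delta .$$

**Theorem 2.** *For every $d$ there is $q_d$ such that the following hold for each $d$-dimensional $q$-pair $(X,B)$ and each such $\Delta$.*

*(a) If $d\le2$ or $q\ge q_d$, then $(X,\Gamma_t)$ is lc for $0\le t\le1/T_d(q)$.*

*(b) If $q\ge q_d$, then $\operatorname{vol}(-K_X)\le V_d(q)$.*

*Proof of Theorem 1 from Theorem 2.* The divisor $-(K_X+B)$ is semiample, so for each $q'>q$ there is a $q'$-pair $(X,B^+)$ with $B^+\ge B$. Take $\Delta=B+D$ and note that $(1-t)B^++t\Delta\ge B+tD$. Apply Theorem 2 and let $q'\to q$.

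Sharpness comes from the examples of Ambro and Zou. Let $q$ be an integer. The numbers $1+u_i$ are pairwise coprime, and $\sum_{i\le p}\frac1{1+u_i}=\frac1q-\frac1{u_{p+1}}$. With $T=T_d(q)$, take
$$X=\mathbb P\Big(1,\tfrac T{1+u_1},\dots,\tfrac T{1+u_d}\Big),\qquad B=\big(1-\tfrac1q\big)\{x_0=0\}.$$
Then $-q(K_X+B)$ has degree $T$, so it is Cartier. The pair is klt, hence $\frac1q$-lc. The divisor $D=\frac Tq\{x_0=0\}$ has threshold at most $1/T$.

On $X=\mathbb P\big(1,1,\frac{2u_d}{1+u_1},\dots,\frac{2u_d}{1+u_{d-1}}\big)$, the divisor $-qK_X$ has degree $2u_d$ and is Cartier. So $X$ is $\frac1q$-lc, and $(-K_X)^d=V_d(q)$. ∎

### Method

As in [BDY], we pass to a terminal Mori fibre space and induct using the canonical bundle formula. There are three new ingredients.

1. For terminal Fano fibres of dimension $r$, passing to the base replaces $\epsilon$ by $c\,\epsilon^{r+1}$ (Proposition 5). The corresponding estimate in [BDY] is $c\,\epsilon^{2^r}$. Since $r+1<2^r$ for $r\ge2$, only conic bundles can be extremal when $q$ is large.
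2. For conic bundles we prove an estimate that reproduces the recursion (1) exactly (Proposition 4).
3. We compare the Okounkov bodies of the total space and the base (Proposition 8).

We use [KM] and [BCHM] freely. We also use the boundedness of terminal Fano varieties of fixed dimension [B21].

## 2. Descent to the base

Let $f:X\to Z$ be a contraction of normal projective varieties with $\dim Z>0$. Let $\Gamma\ge0$ satisfy $K_X+\Gamma\sim_{\mathbb Q}0$, with $(X,\Gamma)$ klt over the generic point of $Z$.

Divisorial valuations may be rescaled by positive rationals, and $A_\Gamma$ is extended homogeneously. For a prime divisor $D$ over $Z$ put
$$\lambda_\Gamma(D)=\inf\{A_\Gamma(v):v\text{ divisorial},\ v|_{\mathbb C(Z)}=\operatorname{ord}_D\}.$$
This is the lc threshold of the pullback of $D$ over its generic point. It may be negative.

**Lemma 3.** *There is an effective divisor $E$ on a resolution of $Z$ with the following property. For every small rational $\eta>0$ there is $\Gamma^\eta\ge0$ on $Z$ with $K_Z+\Gamma^\eta\sim_{\mathbb Q}0$ and $A_{\Gamma^\eta}\le\lambda_\Gamma$. Moreover:*

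*(i) For any given countable set of divisors $D$ over $Z$, we can arrange that $A_{\Gamma^\eta}(D)=\lambda_\Gamma(D)-\eta\operatorname{ord}_DE$ for all of them.*

*(ii) If $\lambda_\Gamma\ge1/Q$ and $Q'>Q\ge1$, then for small $\eta$ we can arrange that $(Z,\Gamma^\eta)$ is a $Q'$-pair.*

*Proof.* The canonical bundle formula ([A04, Theorem 0.2], [A05, Theorem 3.3]) gives a resolution $\mu:Z'\to Z$ and a relation $K_{Z'}+\Gamma'+M\sim_{\mathbb Q}0$. Here $A_{\Gamma'}=\lambda_\Gamma$, and $M$ is $\mathbb Q$-linearly equivalent to the pullback of a nef and big divisor under a contraction.

By Kodaira's lemma there is $E\ge0$ such that $M-\eta E$ is semiample for all small rational $\eta>0$. Let $kH$ be a general member of $|k(M-\eta E)|$, with $k$ large and divisible. Put $\Gamma^\eta=\mu_*(\Gamma'+\eta E+H)$. Then
$$A_{\Gamma^\eta}(D)=\lambda_\Gamma(D)-\eta\operatorname{ord}_DE-\operatorname{ord}_DH .$$
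Since $\Gamma\ge0$, we have $\lambda_\Gamma(D)\le1$ for prime divisors $D$ on $Z$. Hence $\Gamma^\eta\ge0$.

For (i), take $H$ very general. For (ii), choose $\eta_0>0$ such that $(Z',\Gamma'+\eta_0E)$ is sub-lc. By Bertini's theorem $(Z',\Gamma'+kH)$ is also sub-lc. Thus $A_{\Gamma^\eta}\ge(1-\eta/\eta_0-1/k)\lambda_\Gamma$. ∎

## 3. Degenerations over a curve

Let $o\in C$ be a pointed smooth curve, which we shrink around $o$ whenever convenient. Let $\tau$ be a uniformizer at $o$, and put $\mathbb K=\mathbb C(C)$. Let $F$ be a variety over $\mathbb K$ that is geometrically a terminal Fano variety of dimension $r\ge1$. Put $L=\mathbb K(F)$.

For a rational $\ell$-canonical form $\omega$ of $L/\mathbb C$, define
$$A_\omega(\operatorname{ord}_E)=1+\operatorname{ord}_E(\omega)/\ell .$$
This is the log discrepancy for the sub-boundary $-\frac1\ell\operatorname{div}\omega$ on any normal model. By the ramification formula, $A_\omega(v)$ is unchanged when $v$ is extended to a finite extension of the field.

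Fix $0<\epsilon\le1$. In Propositions 4 and 5 we assume:

* the divisor $B_F=-\frac1\ell\operatorname{div}_F(\omega/d\tau^{\ell})$ is effective;
* $A_\omega(v)\ge\epsilon$ for every $\mathbb Z$-valued divisorial valuation $v$ of $L$ with a centre on $C$.

Let $\mathcal V$ be the set of divisorial valuations of $L$ extending $\operatorname{ord}_o$, and put $\lambda=\inf_{\mathcal V}A_\omega$.

### Conics

**Proposition 4.** *Let $r=1$. Let $P$ be a geometric point of $F$ with coefficient $1-a$ in $B_F$. If $P$ is $\mathbb K$-rational or $a<\frac13$, then*
$$\lambda\ge\frac{\epsilon^2}{1+a}.$$

By Tsen's theorem $F\cong\mathbb P^1_{\mathbb K}$, so one can always take $a=1$. The resulting bound $\epsilon^2/2$ is due to B. Chen [C]. The dependence on $a$ is what we need.

*Proof.* Embed $\mathbb K$ in the Puiseux field $\mathcal P=\overline{\mathbb C((\tau))}$. Choose a coordinate $y$ on $F$ and write $B_F=b_\infty[\infty]+\sum b_i[\rho_i]$ with $\rho_i\in\mathcal P$. The coefficients lie in $[0,1-\epsilon]$ and have sum $2$. For some $c\in\mathbb K^*$,
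$$\omega=c\prod(y-\rho_i)^{-\ell b_i}\Big(\frac{d\tau}\tau\wedge dy\Big)^{\ell}.$$
The elements of $\mathcal V$ are the restrictions of the Gauss valuations
$$v_{p,\theta}\Big(\sum c_j(y-p)^j\Big)=\min_j(\operatorname{ord}c_j+j\theta),\qquad p\in\mathcal P,\ \theta\in\mathbb Q .$$
The valuation $v_{p,\theta}$ depends only on the disc $D(p,\theta)=\{\rho:\operatorname{ord}(\rho-p)\ge\theta\}$. It becomes monomial after a ramified base change, so (compare [BDY, §3])
$$\psi(p,\theta):=A_\omega(v_{p,\theta})=\frac{\operatorname{ord}c}{\ell}+\theta-\sum b_i\min\{\theta,\operatorname{ord}(p-\rho_i)\}.$$

For fixed $p$ this function of $\theta$ is convex and piecewise linear, with slopes in $[b_\infty-1,1]$. It tends to $+\infty$ at both ends. At its smallest minimizer $\theta$ the left slope is negative, which means that $D(p,\theta)$ has $B_F$-mass greater than $1$.

The conjugates of this disc over $\mathbb C((\tau))$ have the same mass, and they are equal or disjoint. The total mass is $2$, so the disc is Galois invariant. It therefore contains the average of the conjugates of $p$. Hence, in computing $\lambda$, it suffices to consider discs of mass greater than $1$ with centre $p\in\mathbb C((\tau))$.

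*Suppose $P$ is rational.* Take $P=\infty$. Fix such a disc and put $\delta=\psi(p,\theta)>0$. For integers $x$ and $n\ge1$, the valuation $n\,v_{p,x/n}$ is $\mathbb Z$-valued on $L$. The slopes of $\psi(p,\cdot)$ lie in $[-a,1]$, so
$$\epsilon\le\max\{\,n\delta+(x-n\theta),\ \ n\delta-a(x-n\theta)\,\}.\tag{2}$$
This also holds for $n=0$ and $x\ne0$, because $\epsilon\le a\le1$.

The two linear forms in (2) have determinant $\delta(1+a)$. If this were less than $\epsilon^2$, Minkowski's theorem would give $(x,n)\in\mathbb Z^2\setminus0$ at which both forms have absolute value less than $\epsilon$. After a change of sign $n\ge0$, contradicting (2).

*Suppose $a<\frac13$ and $P$ is not rational.* Then $P$ has degree two over $\mathbb K$. If $\mathbb K(P)$ is unramified over $o$, pass to an étale neighbourhood of $o$ and use the first case.

Otherwise choose $y$ with $b_\infty=0$. Then $P$ gives two points $\rho_1,\rho_2\in\mathbb C((\tau^{1/2}))$ that are conjugate over $\mathbb C((\tau))$. The remaining mass is less than $\frac23$, so an invariant disc $D(p,\theta)$ of mass greater than $1$ contains both points. Thus $\theta\le\theta_0:=\operatorname{ord}(\rho_1-\rho_2)\in\frac12\mathbb Z$.

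The function $\psi(\rho_1,\cdot)$ decreases up to $\theta_0$, so $\psi(p,\theta)\ge\psi(\rho_1,\theta_0)$. The disc $D(\rho_1,\theta_0)$ contains $(\rho_1+\rho_2)/2\in\mathbb C((\tau))$, so $2v_{\rho_1,\theta_0}$ is $\mathbb Z$-valued on $L$. Therefore $\lambda\ge\epsilon/2\ge\epsilon^2$, as $\epsilon\le a<\frac13$. ∎

### Terminal Fano fibres

**Proposition 5.** *There is $c_r>0$, depending only on $r$, such that $\lambda\ge c_r\epsilon^{r+1}$.*

The use of complements and toroidal models to reach a toric problem goes back to Birkar [B21, B23]. Characteristic polynomials are used to control extensions of a valuation in [BDY]. We combine these ideas with a single simultaneous Diophantine approximation. In the proof, "bounded" means bounded in terms of $r$ only.

*Proof.* **Step 1.** *There are $v\in\mathcal V$ with $A_\omega(v)=\lambda$ and an $n$-canonical form $\omega'$, with $n=n(r)$, such that*
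$$A_{\omega'}\ge0,\qquad A_{\omega'}(v)=0,\qquad -\operatorname{div}_F(\omega'/d\tau^n)\ge0 .$$

Take a smooth model $W$, projective over $C$, with a birational morphism $W_{\mathbb K}\to F$. Put $B_W=-\frac1\ell\operatorname{div}_W\omega$. We may assume that $B_W$, the fibre $W_o$, and the horizontal divisors exceptional over $F$ together have simple normal crossings. We may also assume that all vertical components of $B_W$ lie over $o$. Then $\lambda$ is attained by $v=\operatorname{ord}_E/\operatorname{ord}_E(\tau)$ for some component $E$ of $W_o$.

Take a rational $\lambda'$ slightly smaller than $\lambda$. All coefficients of $B_W+\lambda'W_o$ are less than $1$, and that of $E$ is positive. Choose $R\ge0$ whose support consists of the horizontal exceptional divisors and the components of $W_o$ other than $E$, such that
$$\Theta=B_W+\lambda'W_o+R$$
has coefficients in $(0,1)$ along that support. Then $(W,\Theta)$ is a klt pair and $K_W+\Theta\sim_{\mathbb Q}R$. Also $\Theta$ is big over $C$, since its support contains that of the pullback of the ample divisor $B_F$.

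By [BCHM], an MMP over $C$ gives a $\mathbb Q$-factorial model $Y$ on which $R_Y$ is semiample over $C$. Only components of $R$ are contracted. Since $R|_{W_{\mathbb K}}$ is exceptional over $F$, semiampleness forces $R_Y$ to be vertical. It is nef and does not contain $E$, so $R_Y=0$ by Zariski's lemma. Consequently $\operatorname{Supp}Y_o=E$, the varieties $Y_{\mathbb K}$ and $F$ are isomorphic in codimension one, and $Y$ is of Fano type over $C$.

Write $B_Y+\lambda Y_o=E+H$. Then $H\ge0$, the pair $(Y,E+H)$ is lc, and $K_Y+E+H\sim_{\mathbb Q}0$. A $-(K_Y+E)$-MMP over $C$ therefore ends with an lc pair $(Y',E')$, of Fano type over $C$, with $-(K_{Y'}+E')$ nef over $C$. The divisor $E$ survives because it supports the whole fibre.

For such a pair, Birkar's theorem on relative complements [B19, Theorem 1.8] gives $n=n(r)$ and $\Lambda'\ge E'$ such that $(Y',\Lambda')$ is lc and $n(K_{Y'}+\Lambda')\sim0$ over a neighbourhood of $o$. Write $n\Lambda'=-\operatorname{div}_{Y'}\omega'$. On a common resolution, the pullback of $K_{Y'}+E'$ is at least that of $K_Y+E$. Hence $-\frac1n\operatorname{div}_Y\omega'\ge E$, which proves Step 1.

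We may replace $n$ by a fixed multiple and $\omega'$ by the corresponding power. By boundedness, we may then assume that $|-nK_F|$ embeds $F$ in a projective space of bounded dimension, with one of finitely many Hilbert polynomials. Choose coordinates so that $-\operatorname{div}_F(\omega'/d\tau^n)$ is the hyperplane section $\{x_0=0\}$.

**Step 2.** *There are $y_1,\dots,y_r\in L^*$, each a ratio of homogeneous forms over $\mathbb K$ of bounded degree, such that*
$$\xi=\frac{d\tau}\tau\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}\ne0\qquad\text{and}\qquad A_\xi(v)\le0 .$$

Let $\mathcal H$ be the complex Hilbert scheme of geometrically integral subvarieties with these Hilbert polynomials that are not contained in $\{x_0=0\}$. It is of finite type. We first construct a finite stratification of $\mathcal H$, independent of $F$.

Let $S\subset\mathcal H$ be integral and locally closed. Let $\mathcal F\to\bar S$ be the closure of the universal family over a projective closure of $S$. By toroidalization [AK, Theorem 2.1], there are smooth modifications $\mathcal F'\to\mathcal F$ and $S'\to\bar S$ and a compatible toroidal morphism $(\mathcal F',\mathcal D)\to(S',\mathcal T)$. We can require $\mathcal D$ to contain the preimages of $\{x_0=0\}$ and of the non-smooth locus of $\mathcal F\to\bar S$.

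This morphism is log smooth, so $\Omega^1_{\mathcal F'/S'}(\log)$ is locally free of rank $r$. Cover $\mathcal F'$ by finitely many open sets $U_j$ on which this sheaf has a basis $d\log y_{j1},\dots,d\log y_{jr}$, with each $y_{ji}$ invertible on $U_j\setminus\mathcal D$.

Choose a dense open $S^\circ\subset S$, identified with an open subset of $S'\setminus\mathcal T$, such that:

* the geometric fibres of $\mathcal F'\setminus\mathcal D$ over $S^\circ$ are irreducible and map birationally to those of $\mathcal F$;
* each $y_{ji}$ is a ratio of homogeneous forms with coefficients in $\mathcal O(S^\circ)$, neither of which vanishes identically on a fibre.

By noetherian induction, finitely many such $S^\circ$ cover $\mathcal H$. Only finitely many functions $y_{ji}$ occur, so their degrees are bounded.

Our $F$ is a $\mathbb K$-point of some $S^\circ$. It extends to a morphism $C\to S'$, and we may assume that $C\setminus o$ maps into $S^\circ$. Let $\mathcal Y$ be the fibre product $(\mathcal F',\mathcal D)\times_{(S',\mathcal T)}(C,o)$ of fine saturated log schemes. It is proper and log smooth over $(C,o)$, and its sheaf of relative log differentials is pulled back from $\mathcal F'$. Hence [K] it is a normal toroidal model of $L$, whose reduced boundary $\Sigma$ is the union of the preimages of $\mathcal D$ and $o$.

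Choose $j$ such that the preimage $\mathcal Y_j$ of $U_j$ contains the generic point of the centre of $v$, and put $y_i=y_{ji}$. Then $\xi$ generates $\mathcal O(K_{\mathcal Y}+\Sigma)$ on $\mathcal Y_j$.

The form $\omega'$ is regular on the smooth locus of $F\setminus\{x_0=0\}$. So, after shrinking $C$, all its poles on $\mathcal Y$ lie in $\Sigma$. They have order at most $n$, because $A_{\omega'}\ge0$. Therefore $\omega'/\xi^n$ is a regular function on $\mathcal Y_j$, and $A_\xi(v)\le A_{\omega'}(v)=0$.

**Step 3.** *Approximation.*

Since $\xi\neq0$, the field $L$ is finite over $L_0=\mathbb K(y_1,\dots,y_r)$. By Bézout's theorem $[L:L_0]\le N$, with $N$ bounded. For $w\in\mathbb Q^r$, let $v_w$ be the Gauss valuation of $L_0$ that extends $\operatorname{ord}_o$ and has $v_w(y_i)=w_i$.

The form $\xi$ defines the reduced normal crossing boundary on $C\times(\mathbb P^1)^r$ consisting of the fibre over $o$ and the toric boundary. Its lc places extending $\operatorname{ord}_o$ are exactly the $v_w$. So $A_\xi\ge0$ on $\mathcal V$, with equality exactly on the extensions of the $v_w$. In particular $v$ extends some $v_{w_0}$.

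Put $g=\omega/\xi^\ell\in L^*$ and
$$\phi(w)=\min_{v'|v_w}A_\omega(v')=\frac1\ell\min_{v'|v_w}v'(g),$$
where $v'$ runs over the extensions of $v_w$ to $L$. Then $\phi(w_0)=\lambda$.

We claim that $\phi$ has a bounded Lipschitz constant. Let $G$ be the product of the numerators and denominators of the $y_i$. On $F$, the form $\xi$ has at most simple poles, and they lie in $\{G=0\}$. As $B_F\ge0$, the quotient $G^\ell/g$ is a regular section of $\mathcal O_F(\ell\deg G)$. Thus $g$ is a ratio of two sections of this line bundle.

Let $\sum_{i=0}^ea_i(y)g^{e-i}=0$, with $a_i\in\mathbb K[y_1,\dots,y_r]$, be the irreducible equation of the image of $F$ under $(y_1,\dots,y_r,g)$. Its degree in $y_j$ is at most the number of isolated points on $F$ obtained by giving general values to $g$ and to the $y_i$ with $i\ne j$. By Bézout's theorem again, each $a_i$ has total degree at most $M\ell$, with $M\ge1$ bounded.

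The Newton polygon of the equation gives
$$\phi(w)=\frac1\ell\ \min_{i\ge1,\ a_i\ne0}\frac{v_w(a_i)-v_w(a_0)}{i}.$$
Each function $w\mapsto v_w(a_i)$ is $M\ell$-Lipschitz for the sup norm, whatever the coefficients of $a_i$ are. So $\phi$ is $2M$-Lipschitz.

If $z\in\mathbb Z^r$ and $k\ge1$ is an integer, then $kv_{z/k}$ is $\mathbb Z$-valued. Ramification indices in $L/L_0$ are at most $N$, so $k\phi(z/k)\ge\epsilon/N$.

Let $J=\lceil4MN/\epsilon\rceil$. By Dirichlet's theorem there are $1\le k\le J^r$ and $z\in\mathbb Z^r$ with $\|kw_0-z\|_\infty\le1/J$. Then
$$\frac\epsilon N\le k\phi(z/k)\le k\phi(w_0)+\frac{2M}J\le J^r\lambda+\frac\epsilon{2N}.$$
Hence $\lambda\ge\epsilon/(2NJ^r)\ge c_r\epsilon^{r+1}$. ∎

### Global form

**Corollary 6.** *For each $r\ge1$ there is $M_r\ge1$ with the following properties. In (i) and (ii), $(X,B)$ is a $q$-pair and $f:X\to Z$ is a contraction with $\dim Z>0$ whose general fibre is a terminal Fano variety of dimension $r$.*

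*(i) $\lambda_B\ge1/(M_rq^{r+1})$.*

*(ii) Let $r=1$. Then $\lambda_B\ge1/(2q^2)$. Suppose a point of the geometric generic fibre has coefficient $1-a$ in $B$, and that it is rational over $\mathbb C(Z)$ or $a<\frac13$. Then $\lambda_B\ge1/\big(q^2(1+a)\big)$.*

*(iii) Let $(F,B)$ be a $q$-pair on a terminal Fano variety of dimension $r$, and let $0\le\Delta\sim_{\mathbb Q}-K_F$. Then $(F,\Gamma_t)$ is klt for $0\le t<1/(M_rq^{r+1})$.*

*Proof.* For (i) and (ii), realize a given divisor $D$ on a smooth projective model $Z'$. Take a log resolution $X'\to X$ mapping to $Z'$, on which the crepant sub-boundary and the pullback of $D$ have simple normal crossings. Restrict to the preimage of a general complete intersection curve $C\subset Z'$, and take $o\in C\cap D$. Coefficients, multiplicities and normal crossings are preserved. After shrinking $C$ we are in the setting above, with $\epsilon=1/q$ and $\lambda=\lambda_B(D)$. Apply Propositions 4 and 5.

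For (iii), choose $k\ge2$ such that $kK_F$ is Cartier and $kB$, $k\Delta$ are the divisors of sections $s_B$, $s_\Delta$ of $-kK_F$. On $F\times\mathbb A^1_\tau$ put
$$\mathfrak a=(s_\Delta,\ \tau^ks_B),\qquad\mathcal B=\tfrac1k\operatorname{div}(s_\Delta+c\,\tau^ks_B),$$
with $c\in\mathbb C$ general.

Every prime divisor other than $F_0=\{\tau=0\}$ has log discrepancy at least $1/q$ for the boundary $B\times\mathbb A^1+F_0$. Also $\mathfrak a$ does not vanish along $F_0$. So $(F\times\mathbb A^1,\mathfrak a^{1/k})$ is $\frac1q$-lc. By Bertini's theorem on a log resolution of $\mathfrak a$, the pair $(F\times\mathbb A^1,\mathcal B)$ is $\frac1{2q}$-lc.

Let $E$ be a prime divisor over $F$, and put $b=\operatorname{ord}_E(\Delta-B)$. Then $A_{\Gamma_t}(E)=A_B(E)-tb$, so we may assume $b>0$. Let $v$ be the monomial valuation with weights $(1,b)$ along $(E\times\mathbb A^1,F_0)$. Then $v(\mathfrak a)=k\operatorname{ord}_E\Delta$, which gives $A_{\mathcal B}(v)\le A_B(E)$. Proposition 5 now yields $A_B(E)\ge c_r(2q)^{-r-1}b$. ∎

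## 4. Volumes in a Mori fibre space

In this section $(X,B)$ is a $q$-pair, $X$ is terminal and $\mathbb Q$-factorial, and $-K_X$ is big. Let $f:X\to Z$ be a Mori fibre space with $m=\dim Z\ge1$, and put $r=d-m$.

Fix a very general point $z\in Z$, local coordinates $z_1,\dots,z_m$ at $z$, and the fibre $(F,B_F)$ over $z$. For a power series in these coordinates, let $\nu$ be its lexicographically smallest exponent. Extend $\nu$ linearly to divisors, and put
$$\Omega_Z=\overline{\{\nu(D):0\le D\sim_{\mathbb Q}-K_Z\}}\subset\mathbb R^m,\qquad V=\operatorname{vol}(-K_Z).$$
By [LM, Theorem A], $\Omega_Z$ is compact and convex, and $m!\operatorname{vol}(\Omega_Z)\le V$. If $-K_Z$ is not big, this follows by adding a small ample divisor.

For $k$ divisible by the Cartier index of $K_X$, the sheaf $f_*\mathcal O(-kK_X)$ is locally free near $z$, with fibre $H^0(F,-kK_F)$. Expand a nonzero $s\in H^0(X,-kK_X)$ in a local basis. Its lexicographically first term has an exponent $\nu(s)\in\mathbb N^m$ and a coefficient $\operatorname{in}(s)\in H^0(F,-kK_F)$. Both are independent of the basis. The vector spaces
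$$W_{k,\beta}=\{\operatorname{in}(s):\nu(s)=\beta\}\cup\{0\}$$
satisfy
$$h^0(X,-kK_X)=\sum_\beta\dim W_{k,\beta}.\tag{3}$$

**Lemma 7.** *Let $\Delta'=\frac1k\operatorname{div}\operatorname{in}(s)$ and $0<t_0\le1$. If $(F,(1-t_0)B_F+t_0\Delta')$ is lc, then $t_0\,\nu(s)/k\in\Omega_Z$.*

*Proof.* Put $\Delta=\frac1k\operatorname{div}s$ and $\gamma=\nu(s)/k$. Fix a rational $t\in(0,t_0)$.

Let $D_N$ be the monomial divisor over $z$ with weights $w_N=(N^{m-1},\dots,N,1)$. It is $\{x_m=0\}$ in the smooth chart $Z_N$ given by $z_m=x_m$ and $z_i=x_ix_m^{N^{m-i}}$ for $i<m$.

For $N\gg0$, the exponent $\nu(s)$ is the unique minimizer of $\langle w_N,\cdot\rangle$ on the support of $s$. So over a neighbourhood of a general point $p\in D_N$, the pullback of $\Delta$ to $X\times_ZZ_N$ is
$$\langle w_N,\gamma\rangle f^*D_N+\Delta'',$$
where $\Delta''\ge0$ restricts to $\Delta'$ on the fibre over $p$.

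By inversion of adjunction in families [A, §1], the boundary $(1-t_0)B+t_0\Delta''+f^*D_N$ is lc near this fibre. The same holds with $t$ in place of $t_0$. It follows that $\Gamma_{t_0}$ is lc over the generic point of $Z$, so $\Gamma_t$ is klt there. It also follows that
$$\lambda_{\Gamma_t}(D_N)=A_Z(D_N)-t\langle w_N,\gamma\rangle ,$$
where $A_Z$ is the log discrepancy for the zero boundary.

Apply Lemma 3(i) to $\Gamma_t$ and the divisors $D_N$. For fixed $\eta$ and $N\gg0$ we have $\operatorname{ord}_{D_N}\Gamma^\eta=\langle w_N,\nu(\Gamma^\eta)\rangle$. Hence
$$\langle w_N,\ \nu(\Gamma^\eta)-t\gamma\rangle=\eta\operatorname{ord}_{D_N}E\qquad(N\gg0).$$
The vectors $w_N$ with $N\gg0$ span $\mathbb R^m$, so $(\nu(\Gamma^\eta)-t\gamma)/\eta$ is independent of $\eta$. Letting $\eta\to0$ gives $t\gamma\in\Omega_Z$. Now let $t\to t_0$. ∎

When $r=1$, call a point of $F\cong\mathbb P^1$ *heavy* if its coefficient in $B_F$ exceeds $\frac23$. There are at most two heavy points.

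**Proposition 8.** *There is a constant $C$, depending only on $d$, such that:*

*(i) $\operatorname{vol}(-K_X)\le C\,q^{(r+1)m}\,V$.*

*(ii) If $r=1$, then either $\operatorname{vol}(-K_X)\le CV$, or there is a heavy point with coefficient $1-a$ such that*
$$\operatorname{vol}(-K_X)\le\frac{(1+a)^d}{a^{d-1}}\,V.$$

*Proof.* (i) By Corollary 6(iii) and Lemma 7, $W_{k,\beta}\ne0$ implies $\beta\in kM_rq^{r+1}\Omega_Z$. Also $\dim W_{k,\beta}\le h^0(F,-kK_F)$. Counting lattice points in (3) gives
$$\operatorname{vol}(-K_X)\le\binom dr(-K_F)^r\,(M_rq^{r+1})^m\,V.$$
The number $(-K_F)^r$ is bounded in terms of $r$.

(ii) Let $P$ be a heavy point with coefficient $1-a$. Let $\Omega_P\subset\mathbb R^m\times[0,2]$ be the closure of the set of points
$$\tfrac1k\big(\nu(s),\ \operatorname{ord}_P\operatorname{in}(s)\big).$$
This is the Okounkov body of $-K_X$ for a flag at $P$, so $d!\operatorname{vol}(\Omega_P)=\operatorname{vol}(-K_X)$. The divisor $B$ gives the point $(0,1-a)\in\Omega_P$.

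Let $x$ denote the last coordinate, and put $\Omega_P^+=\Omega_P\cap\{x\ge1\}$. We claim that either the displayed bound in (ii) holds for $P$, or
$$d!\operatorname{vol}(\Omega_P^+)\le2^dV.\tag{4}$$

We may assume that $\Omega_P$ has points with $x>1$. Suppose such a point $(\gamma,x)$ comes from a section, and put $t=a/(a+x-1)$. The divisor $(1-t)B_F+t\Delta'$ has coefficient $1$ at $P$ and total degree $2$, so it is lc. Lemma 7 gives $t\gamma\in\Omega_Z$. By convexity, every point of $\Omega_P$ with $x=1$ is a limit of such points. So the slice of $\Omega_P$ at height $1$ lies in $\Omega_Z$.

Let $\rho(x)^m$ be $m!$ times the volume of the slice at height $x$. By the Brunn–Minkowski inequality, $\rho$ is concave on the interval $I$ of heights of $\Omega_P$. The point $1$ is interior to $I$, and $0<\rho(1)^m\le V$. Choose a supporting line
$$\rho(x)\le\rho(1)\big(1+\kappa(x-1)\big),\qquad x\in I.$$
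Evaluating at $x=1-a$ shows that $\kappa\le1/a$.

If $\kappa<1$, then $d!\operatorname{vol}(\Omega_P^+)\le dV\int_1^2x^m\,dx$, which gives (4). If $\kappa\ge1$, then
$$\operatorname{vol}(-K_X)=d\int_I\rho^m\le dV\int_{1-1/\kappa}^2\big(1+\kappa(x-1)\big)^m\,dx=\frac{(1+\kappa)^d}{\kappa}V\le\frac{(1+a)^d}{a^{d-1}}V.$$
The last step uses that $(1+\kappa)^d/\kappa$ increases for $\kappa\ge1$. This proves the claim.

It remains to treat the case where (4) holds for every heavy point. Split the nonzero terms of (3) into two groups.

In the first group, all members of $W_{k,\beta}$ vanish to order greater than $k$ at some heavy point $P$. Then $\dim W_{k,\beta}$ is the number of vanishing orders at $P$, and each order gives a lattice point of $k\Omega_P^+$ above $\beta$. By (4), these terms contribute at most $2^{d+1}V$ to the volume.

In the second group, a general member of $W_{k,\beta}$ vanishes to order at most $k$ at every heavy point. For this member, $\frac34B_F+\frac14\Delta'$ has all coefficients at most $1$. So $\beta\in4k\Omega_Z$ by Lemma 7. Since $\dim W_{k,\beta}\le2k+1$, these terms contribute at most $2d\cdot4^mV$. ∎

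## 5. Proof of Theorem 2

If $d=1$, either $B=\Delta=0$, or $X=\mathbb P^1$ and $A_{\Gamma_t}\ge(1-t)/q-t$. So the theorem holds with $q_1=1$.

Let $d\ge2$. We argue by induction and choose $q_d\ge q_{d-1}$. All implied constants depend only on $d$.

### Reduction to a Mori fibre space

Take a small $\mathbb Q$-factorialization of $X$, followed by a $\mathbb Q$-factorial terminalization of the underlying variety. The crepant pullbacks of $B$ and $\Delta$ are effective.

If now $B=0$, then $\Delta=0$ and $\operatorname{vol}(-K_X)=0$, and we are done. Otherwise a $K_X$-MMP ends with a Mori fibre space. These operations preserve $A_B$ and $A_\Delta$, and do not decrease $\operatorname{vol}(-K_X)$.

We may thus assume that $X$ is terminal and $\mathbb Q$-factorial, with a Mori fibre space $f:X\to Z$. Its general fibre $F$ is a terminal Fano variety. Put $r=\dim F$ and $m=d-r$. For (b) we may assume that $-K_X$ is big.

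### The inductive inequality

Suppose that $m\ge1$ and that $\lambda_B\ge1/Q$ with $Q\ge q_m$. Suppose also that $\Gamma_s$ is klt over the generic point of $Z$ for $0\le s<s_0$, where $s_0\le1$. We claim that
$$\Gamma_t\text{ is lc for }0\le t\le\frac{s_0}{T_m(Q)},\qquad\text{and}\qquad\operatorname{vol}(-K_Z)\le V_m(Q).\tag{5}$$

Fix $Q'>Q$ and a rational $s\in(0,s_0)$. Lemma 3 gives a $Q'$-pair $(Z,B_Z)$ with $A_{B_Z}\le\lambda_B$. It also gives an effective $\Delta_Z\sim_{\mathbb Q}-K_Z$ with $A_{\Delta_Z}\le\lambda_{\Gamma_s}$. By induction, $\operatorname{vol}(-K_Z)\le V_m(Q')$ and
$$(1-s')\lambda_B+s'\lambda_{\Gamma_s}\ge0\qquad\text{for }0\le s'\le1/T_m(Q').$$

Thus $A_{\Gamma_{ss'}}=(1-s')A_B+s'A_{\Gamma_s}$ is nonnegative on every divisorial valuation that restricts to a divisorial valuation of $Z$. All other divisorial valuations are trivial on $\mathbb C(Z)$, and on them both $A_B$ and $A_{\Gamma_s}$ are positive. Letting $s\to s_0$ and $Q'\to Q$ proves (5).

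### Case $r=1$

*Part (a).* The divisor $\Delta$ has degree $2$ on the geometric generic fibre. If it has a point of coefficient greater than $1$, that point is unique and hence rational over $\mathbb C(Z)$. In that case let $1-a$ be its coefficient in $B$. If there is no such point, put $a=1$.

In both cases $a\in[1/q,1]$, and $\Gamma_s$ is klt on the generic fibre for $s<a/(1+a)$. By Corollary 6(ii) and (5), $\Gamma_t$ is lc for $t\le1/g(a)$, where
$$g(a)=\Big(1+\frac1a\Big)\,T_{d-1}\big(q^2(1+a)\big).$$
This is a Laurent polynomial in $a$ with nonnegative coefficients, so it is convex for $a>0$. By (1),
$$g(1/q)=T_d(q),\qquad g(1)=2T_{d-1}(2q^2)=O(q^{2^d-2}).$$
Therefore $g(a)\le T_d(q)$ when $q$ is large. For $d=2$ this holds for every $q\ge1$, because
$$T_2(q)-g(1)=(q-1)(q^2-q+1)\ge0 .$$

*Part (b).* Combine Proposition 8(ii), Corollary 6(ii) and (5). One possibility is
$$\operatorname{vol}(-K_X)\le C\,V_{d-1}(2q^2)=O(q^{2^d-2d}).$$
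Otherwise $\operatorname{vol}(-K_X)\le h(a)$ for some $a\in[1/q,1]$, where
$$h(a)=\frac{(1+a)^d}{a^{d-1}}\,V_{d-1}\big(q^2(1+a)\big)=\frac{2(1+a)^2}{q^{2d-4}\,a^{d-1}}\;T_{d-2}\big(q^2(1+a)\big)^2$$
and $T_0=1$. The function $h$ is convex for the same reason as $g$. By (1) we have $h(1/q)=V_d(q)$, while $h(1)=O(q^{2^d-2d})$. Since $2^d-2d<2^d-d-1$, part (b) follows for large $q$.

### Case $r\ge2$

Put $Q=M_rq^{r+1}$ and $e=2^r-r-1\ge1$.

*Part (a).* By Corollary 6(i), Corollary 6(iii) and (5), $\Gamma_t$ is lc for $t\le1/(Q\,T_m(Q))$. When $m=0$ this is Corollary 6(iii) alone. We have $Q\,T_m(Q)=O(q^{(r+1)2^m})$, and
$$(2^d-1)-(r+1)2^m=2^me-1 .$$
This is positive unless $(r,m)=(2,0)$. So (a) holds for $d\ge3$ and large $q$.

*Part (b).* Proposition 8(i) and (5) give $\operatorname{vol}(-K_X)=O(q^{(r+1)(2^m-1)})$. When $m=0$ this follows from boundedness. Since
$$(2^d-d-1)-(r+1)(2^m-1)=2^me-m>0,$$
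part (b) holds for large $q$.

### The remaining case of (a): $X=\mathbb P^2$

Let $q\ge1$ be arbitrary. Put $\epsilon=1/q$ and
$$\chi(x)=\frac1{T_2(1/x)}=\frac{x^3}{1+2x+2x^2+x^3}.$$
On $(0,1]$ we have $\chi(x)\le x/6$ and $0\le\chi'(x)\le\frac5{18}$. The last inequality is equivalent to
$$5+20x-14x^2-22x^3+4x^4+20x^5+5x^6\ge0,$$
which follows from $5+9x\ge14x^2$ and $11x+11x^5\ge22x^3$.

We use the following fact [KM, Theorem 4.5]. If an effective divisor has multiplicity at most $1$ at a smooth point of a surface, then every exceptional divisor over that point has log discrepancy at least $1$.

Suppose that $\Gamma_t$ is not lc for some $t\le\chi(\epsilon)$. At a non-lc point, both $\Gamma_t$ and $\Delta$ have multiplicity greater than $1$.

Let $\Xi=\{p:\operatorname{mult}_p\Delta\ge1\}$. Let $s\ge0$ be the least number such that $\operatorname{mult}_{p_0}\Gamma_s\ge1$ for some $p_0\in\Xi$. The multiplicities of $B$ and $\Delta$ take finitely many values, so $s$ exists and is rational. Also $s\le t\le\epsilon/6$.

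The pair $(\mathbb P^2,\Gamma_s)$ is $(\epsilon-3s)$-lc. This is clear if $s=0$. If $s>0$, there are three kinds of divisors to check.

* A curve on $\mathbb P^2$ has coefficient at most $3$ in $\Delta$. Its log discrepancy is therefore at least $(1-s)\epsilon-2s\ge\epsilon-3s$.
* At a point of $\Xi$ we have $\operatorname{mult}\Gamma_s\le1$, by minimality of $s$. Exceptional divisors over it have log discrepancy at least $1$.
* Exceptional divisors over a point outside $\Xi$ have $A_\Delta\ge1$ and $A_B\ge\epsilon$.

Blow up $p_0$. The crepant pullbacks of $\Gamma_s$ and $\Delta$ to $\mathbb F_1$ are effective. The case $r=1$ has been proved for all $q$ in dimension two, and we apply it to these two boundaries. It shows that $\Gamma_{t'}$ is lc for
$$s\le t'\le s+(1-s)\chi(\epsilon-3s).$$
The right endpoint is at least
$$s+\Big(\chi(\epsilon)-\frac56s\Big)-\frac s6=\chi(\epsilon)\ge t .$$
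So $\Gamma_t$ is lc, a contradiction. This completes the proof of Theorem 2. ∎

## References

* [A] F. Ambro, *Variation of log canonical thresholds in linear systems*, IMRN (2016); arXiv:1411.2770.
* [A04] F. Ambro, *Shokurov's boundary property*, J. Differential Geom. 67 (2004).
* [A05] F. Ambro, *The moduli b-divisor of an lc-trivial fibration*, Compos. Math. 141 (2005).
* [AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).
* [B19] C. Birkar, *Anti-pluricanonical systems on Fano varieties*, Ann. of Math. 190 (2019).
* [B21] C. Birkar, *Singularities of linear systems and boundedness of Fano varieties*, Ann. of Math. 193 (2021).
* [B23] C. Birkar, *Singularities on Fano fibrations and beyond*, arXiv:2305.18770.
* [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
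* [BDY] P. Bie, P. Du, Z. Yu, *Sharp polynomial upper bounds for anticanonical volumes*, arXiv:2610.10537.
* [BKN] G. Balletti, A. Kasprzyk, B. Nill, *On the maximum dual volume of a canonical Fano polytope*, arXiv:1611.02455.
* [C] B. Chen, *Optimal bound for singularities on Fano type fibrations of relative dimension one*, arXiv:2210.08469.
* [J] C. Jiang, *Bounding the volumes of singular weak log del Pezzo surfaces*, arXiv:1305.6435.
* [JZ1] C. Jiang, Y. Zou, *An effective upper bound for anti-canonical volumes of canonical $\mathbb Q$-Fano threefolds*, arXiv:2107.01037.
* [JZ2] C. Jiang, Y. Zou, *An effective upper bound for anti-canonical volumes of singular Fano threefolds* (2024).
* [JZZ] C. Jiang, T. Zhang, Y. Zou, *A canonical Fano threefold has degree $\le72$*, arXiv:2510.06856.
* [K] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic Analysis, Geometry, and Number Theory (1989); and *Toric singularities*, Amer. J. Math. 116 (1994).
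* [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
* [LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
* [Z] Y. Zou, *Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties*, arXiv:2407.19870.
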